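\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\dt{\delta}
\newcommand\RR{{\mathbb{R}}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\siegel{\mathfrak{S}}
\newcommand\Lcal{{\mathcal{L}}}
\newcommand\cnt{{\mathbf N}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\oh{\mathrm{O}}
\newcommand\Err{\mathit{Err}}
\newcommand\vol{\operatorname{vol}}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title[Lattice points in products of upper half planes]
{A short proof of the lattice point asymptotics
for products of upper half planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irreducible lattice $\Gm\subset\PSL_2(\RR)^d$, Bruggeman,
Grunewald and Miatello counted the $\gm\in\Gm$ for which the vector of
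distances from $z$ to $\gm z$ lies in an expanding strip or hypercube.
We give a short proof of their theorems, with the same error terms and
the same dependence on~$z$.

The Selberg transform of a large disc is majorized by an average of
squared transforms of small discs. Parseval's identity then reduces
the whole spectral remainder to a packing bound. The proof needs no
pre-trace formula, no local Weyl law and no asymptotics of special
functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We write $\uhp$ for the upper half plane, with hyperbolic distance
$\rho$ and area element $d\mu=y^{-2}\,dx\,dy$. Two points
$z,w\in\uhp^d$ determine a vector of distances
\[
\rho(z,w)=\bigl(\rho(z_1,w_1),\ldots,\rho(z_d,w_d)\bigr)
\in[0,\infty)^d .
\]
Fix $d\geq1$ and an irreducible lattice $\Gm\subset\PSL_2(\RR)^d$,
cocompact or not. Our subject is two theorems of Bruggeman, Grunewald
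and Miatello \cite{BGM} on the distribution of the vectors
$\rho(\gm z,z)$ with $\gm\in\Gm$.

The statements involve the discrete spectrum of
$L^2(\Gm\backslash\uhp^d)$. Choose a maximal orthonormal system
$\psi_0,\psi_1,\ldots$ of joint eigenfunctions of the operators
$\Delta_j=-y_j^2(\partial_{x_j}^2+\partial_{y_j}^2)$, with $\psi_0$
constant, and write
\[
\Delta_j\psi_\ell=\bigl(\tfrac14-\tau_{\ell,j}^2\bigr)\psi_\ell,
\qquad
\tau_{\ell,j}\in\Sigma:=i[0,\infty)\cup\bigl(0,\tfrac12\bigr].
\]
The spectral gap enters through
\[
\hat\tau=\sup_{\ell\geq1,\ 1\leq j\leq d}\re\tau_{\ell,j}
\in\bigl[0,\tfrac12\bigr],
\]
an empty supremum being $0$. It is known that $\hat\tau<\frac12$
(see \cite{KeSa} and the discussion in \cite[\S1]{BGM}), but we shall
not use this. The point $z$ enters through a height $n(z)\geq1$,
defined in \S\ref{sect-groups}, which is bounded on compact sets and
grows in the cusps.

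Let $\{1,\ldots,d\}=Q\sqcup E$, and fix a bounded interval
$[A_j,B_j)\subset[0,\infty)$ for each $j\in E$. Let $N_E(z;T)$ be the
number of $\gm\in\Gm$ for which the $j$-th coordinate of
$\rho(\gm z,z)$ lies in $[A_j,B_j)$ when $j\in E$, and in $[0,T]$ when
$j\in Q$.

\begin{thm}[{\cite[Theorem 1.1]{BGM}}]\label{thm-strip}
Suppose that $q=\#Q\geq1$ and $p=\#E\geq1$. As $T\to\infty$,
\[
N_E(z;T)=\frac{\pi^d\,2^p}{\vol(\Gm\backslash\uhp^d)}\,e^{qT}
\prod_{j\in E}(\cosh B_j-\cosh A_j)
+\oh\bigl(n(z)\,e^{\theta qT}\bigr),
\]
where
\[
\theta=\frac{d+1}{d+2}\ \text{ if }\ \hat\tau\leq\frac q{2(d+2)},
\qquad
\theta=\frac{1+2\hat\tau+p}{2+p}\ \text{ if }\
\frac q{2(d+2)}\leq\hat\tau<\frac12 .
\]
The implied constant depends only on $\Gm$ and the intervals.
\end{thm}

The second theorem concerns the number $N(z;T)$ of $\gm\in\Gm$ with
$\rho(\gm z,z)\in[0,T]^d$. (The introduction of \cite{BGM} defines
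$N(z;T)$ through the set of distance vectors. These are to be counted
with multiplicity, as they are in the proofs there.) For $d=1$ this is
the hyperbolic circle problem, where Selberg obtained the error term
$\oh(e^{2T/3})$; see \cite[Theorem~12.1]{Iw}. Put
\[
c(\tau)=\frac{\sqrt\pi\;\Gamma(\tau)}{\Gamma(\tau+\frac32)}\,.
\]

\begin{thm}[{\cite[Theorem 1.2]{BGM}}]\label{thm-cube}
Let $T\to\infty$. If $\hat\tau\leq\frac d{2(d+2)}$, then
\[
N(z;T)=\frac{\pi^d}{\vol(\Gm\backslash\uhp^d)}\,e^{dT}
+\oh_\Gm\Bigl(n(z)\exp\Bigl(\frac{d+1}{d+2}\,dT\Bigr)\Bigr).
\]
If $\frac d{2(d+2)}\leq\hat\tau\leq\frac12$, then
\begin{align*}
N(z;T)&=\frac{\pi^d}{\vol(\Gm\backslash\uhp^d)}\,e^{dT}
+\sum_{\substack{\ell\geq1\\ \tau_\ell\in(0,1/2)^d}}|\psi_\ell(z)|^2
\prod_{j=1}^d c(\tau_{\ell,j})\,e^{(1/2+\tau_{\ell,j})T}\\
&\qquad
+\oh_\Gm\Bigl(n(z)\exp\Bigl(\frac{2d+2(d-1)\hat\tau}3\,T\Bigr)\Bigr).
\end{align*}
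\end{thm}

Both are special cases of Theorem~\ref{thm-gen}. That theorem also
contains the more general versions in \cite[\S5]{BGM}, where the
directions may expand at different rates.

The only earlier proof for $d\geq2$ that we know is the original one.
It establishes a pointwise spectral expansion and a local Weyl bound,
the latter by an analysis of the cusp stabilizers. It then estimates
Selberg transforms by means of hypergeometric functions, sums by parts
in $d$ variables, and optimizes two smoothing parameters. The ergodic
method of Gorodnik and Nevo \cite{GN} is far more general, but, as
explained in \cite{BGM}, it gives larger error terms here and does not
cover strips.

In related problems, error terms of Selberg's quality are usually
obtained by convolution with a small ball. See Chamizo \cite{Ch} for
$d=1$, and Blomer and Lutsko \cite{BL} for
$\mathrm{SL}_n(\mathbb Z)$. That route also requires the pre-trace
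formula, a local Weyl bound, decay estimates for the transform of the
small ball, and a subdivision of the spectrum. For $d=1$, Chatzakos
and Dimakis \cite{CD} have recently reached square root cancellation
for almost all pairs of base points. Their method does not apply when
the two points coincide, as they do here.

Our proof takes place in $L^2$. Let $f$ be the uniform probability
density on a small polydisc around $z$, viewed on
$\Gm\backslash\uhp^d$. The counting function lies between two numbers
$\langle L_Sf,f\rangle$, where $L_S$ integrates over polydiscs of
radius~$S$. After removal of the explicit terms, we majorize $L_S$ by
a positive superposition of the squares $M_r^2$, where $M_r$ averages
over polydiscs of small radius~$r$. The majorization is a one-variable
inequality between non-negative functions (Lemma~\ref{lem-maj}), so it
can be multiplied over the $d$ factors. It remains to estimate
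$\|M_rf\|_2^2$. Since $M_rf$ is a probability density, this is at most
$\sup M_rf$, which a volume comparison bounds, with the factor $n(z)$
included. Strips and hypercubes, discrete and continuous spectrum, and
large and small gaps are all covered by one estimate,
Proposition~\ref{prop-main}.

Several ingredients are borrowed. Smoothing at the base points goes
back at least to \cite{DRS}; see also \cite{GN} and \cite{Ko}. The
$L^2$-norm of a kernel with small support is the usual source of local
Weyl bounds, as in \cite[Proposition~7.2]{Iw} and \cite[\S7]{BGM}. The
integral \eqref{h-int} can be found in \cite{Ch}, and we estimate it
by the argument for concave functions associated with Podkorytov
\cite{Po}; see also \cite{BRT}. The superposition is analogous to the
decomposition of the Coulomb potential into self-convolutions of balls
by Fefferman and de la Llave \cite{FL}. What this paper adds is the
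use of such a majorant in place of the summation over the spectrum,
and the treatment of the cusps by packing.

We quote three standard results, all of which are also used in
\cite{BGM}: the shape of a fundamental domain (\S\ref{sect-groups}),
the mean value property of eigenfunctions (\S\ref{sect-St}), and
Parseval's identity (\S\ref{sect-spd}). The geometric estimates are in
\S\ref{sect-ape}, the spectral estimate is in \S\ref{sect-sm}, and the
theorems are proved in \S\ref{sect-pfs}. The proofs of two calculus
lemmas are postponed to \S\ref{sect-est}.

\section{Discrete subgroups and cusps}\label{sect-groups}

That $\Gm$ is an irreducible lattice means that it is discrete, has
finite covolume, and projects densely to every proper subproduct of
$\PSL_2(\RR)^d$. Such a group has a fundamental domain covered by a
compact set and finitely many sets $g_\kappa\siegel$, one for each
class of cusps. Here $g_\kappa\in\PSL_2(\RR)^d$ and
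\[
\siegel=\bigl\{x+iy\in\uhp^d\;:\;|x_j|\leq C,\ \
C^{-1}\leq y_j/y_{j+1}\leq C,\ \ y_1\cdots y_d\geq Y\bigr\},
\]
with positive constants $C$ and $Y$. See \cite[\S2.2]{Iw} and
\cite[Chap.~I, \S2]{Fr}. Partition the fundamental domain according to
this cover. As in \cite{BGM}, the height $n$ is the $\Gm$-invariant
function that equals $1$ on the compact part, and
$\prod_j\max(1,y_j)$ at a point $g_\kappa(x+iy)$ of a cuspidal part.

For $R\in[0,\infty)^d$ put $|R|=R_1+\cdots+R_d$, and let
$o=(i,\ldots,i)$. On $\siegel$ each $y_j$ is bounded away from $0$, so
\[
e^{\rho(x_j+iy_j,\,i)}\leq2\cosh\rho(x_j+iy_j,i)
=\frac{x_j^2+y_j^2+1}{y_j}\ll\max(1,y_j).
\]
Applying $g_\kappa$ changes the distances to $o$ by a bounded amount.
Hence
\begin{equation}\label{height}
e^{|\rho(z,o)|}\ll n(z)\qquad\text{for $z$ in the fundamental domain.}
\end{equation}
This is all that we need to know about the cusps.

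Implied constants depend only on $\Gm$ unless we say otherwise.
Inequalities between vectors are meant coordinatewise, and a scalar
in place of a vector stands for the vector with all coordinates equal
to it. Inner products and norms are taken over $\Gm\backslash\uhp^d$.

\section{A priori estimates}\label{sect-ape}

For $R\in\RR^d$ let $D(w,R)=\{w'\in\uhp^d:\rho(w',w)<R\}$. This
polydisc has volume $\prod_jv(R_j)$, where $v(r)=4\pi\sinh^2(r/2)$ for
$r\geq0$ and $v(r)=0$ for $r<0$. Note that
$\pi r^2\leq v(r)\leq\pi e^r$ for $r\geq0$.

\begin{lem}\label{lem-pack}
For all $z,w\in\uhp^d$ we have
$\#\{\gm\in\Gm:\gm z\in D(w,2)\}\ll n(z)$.
\end{lem}

\begin{proof}
We may take $z$ in the fundamental domain. If $\gm z\in D(w,2)$, then
\[
D(\gm o,1)\subset D\bigl(w,\rho(z,o)+3\bigr).
\]
The polydisc on the right has volume $\oh(n(z))$, by \eqref{height}.
The polydiscs $D(\gm o,1)$ all have the same volume, and they cover no
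point more than $\#\{\gm:\gm o\in D(o,2)\}=\oh(1)$ times.
\end{proof}

On $\Gm$-invariant functions we define, for $S\in\RR^d$ and
$r\in(0,1]^d$,
\[
L_SF(w)=\int_{D(w,S)}F\,d\mu,\qquad
M_r=\frac{L_r}{\prod_jv(r_j)}\,.
\]
On $\Gm\backslash\uhp^d$ the operator $L_S$ has the symmetric kernel
$\#\{\gm:\rho(\gm w',w)<S\}$. It preserves the class of bounded
functions with compact support.

Now fix $z\in\uhp^d$ and $0<\dt\leq1$, and put
\[
f(w)=v(\dt)^{-d}\;\#\{\gm\in\Gm:w\in D(\gm z,\dt)\}.
\]
This is a bounded function with compact support on
$\Gm\backslash\uhp^d$. By unfolding,
\begin{equation}\label{unfold}
\langle F,f\rangle=M_\dt F(z)
\end{equation}
for every locally bounded measurable $\Gm$-invariant function $F$.

For $R\in[0,\infty)^d$ let $N(z;R)$ be the number of $\gm\in\Gm$ with
$\rho(\gm z,z)\leq R$. We allow any of these $d$ inequalities to be
replaced by a strict one; all that follows holds for each choice.

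\begin{lem}\label{lem-f}
For $R\in[0,\infty)^d$ and $r\in(0,1]^d$ we have
\begin{gather}
\langle L_{R-2\dt}f,f\rangle\leq N(z;R)\leq
\langle L_{R+2\dt}f,f\rangle,\label{sandwich}\\
\|M_rf\|_2^2\ll n(z)\prod_j\max(r_j,\dt)^{-2}.\label{norm}
\end{gather}
\end{lem}

\begin{proof}
By definition,
\begin{equation}\label{overlap}
L_Sf(w)=v(\dt)^{-d}\sum_{\gm\in\Gm}
\vol\bigl(D(w,S)\cap D(\gm z,\dt)\bigr).
\end{equation}
With \eqref{unfold} this shows that $\langle L_Sf,f\rangle$ is the
mean of $\#\{\gm:\rho(\gm w',w)<S\}$ over $w,w'\in D(z,\dt)$. For such
$w$ and $w'$, the vectors $\rho(\gm w',w)$ and $\rho(\gm z,z)$ differ
by less than $2\dt$ in each coordinate. This gives \eqref{sandwich}.

For $S=r$ the sum in \eqref{overlap} has $\oh(n(z))$ non-zero terms,
by Lemma~\ref{lem-pack}. Each is at most
$\prod_j\min\bigl(v(r_j),v(\dt)\bigr)$. Therefore
\[
0\leq M_rf\ll n(z)\prod_jv\bigl(\max(r_j,\dt)\bigr)^{-1}.
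\]
Since $\langle M_rf,1\rangle=\langle f,1\rangle=1$, we have
$\|M_rf\|_2^2\leq\sup M_rf$, and \eqref{norm} follows.
\end{proof}

\section{The Selberg transform and the spectral estimate}

\subsection{The Selberg transform of a disc}\label{sect-St}
In this subsection we work on $\uhp$, and radii are real numbers. The
mean value property (\cite{Se}, \cite[\S1.8]{Iw}) states the
following. If $\Delta\phi=(\frac14-\tau^2)\phi$ on $\uhp$, then the
integral of $\phi$ over the disc with center $w$ and radius $R$ equals
$h_R(\tau)\phi(w)$, where $h_R(\tau)$ depends neither on $\phi$ nor
on~$w$.

To compute $h_R$, take $\phi=y^{1/2+\tau}$ and $w=i$. With $y=e^u$,
the disc is given by $|x|<e^{u/2}g_R(u)$, where
\[
g_R(u)=(2\cosh R-2\cosh u)^{1/2}\ \text{ if }|u|<R,
\qquad g_R(u)=0\ \text{ otherwise.}
\]
Thus
\begin{equation}\label{h-int}
h_R(\tau)=2\int_{-\infty}^\infty g_R(u)\,e^{\tau u}\,du
=4\int_0^\infty g_R(u)\cosh\tau u\,du .
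\end{equation}
The function $h_R$ is real on $\Sigma$ and vanishes if $R\leq0$. The
choice $\phi=1$ shows that $h_R(\frac12)=v(R)$. For $r>0$ we put
$m_r=h_r/v(r)$.

The next two lemmas are proved in \S\ref{sect-est}. The first is used
for the explicit terms, and the second for the rest of the spectrum.

\begin{lem}\label{lem-h}
Let $0<r\leq1$ and $\tau\in\Sigma$.
\begin{enumerate}
\item[a)] If $r|\tau|\leq1$, then $m_r(\tau)\geq\frac13$. If $\tau$ is
real, then $m_r(\tau)=1+\oh(r^2)$.
\item[b)] If $\tau$ is real and $R'\leq R$, then
$0\leq h_R(\tau)-h_{R'}(\tau)\leq v(R)-v(R')$.
\item[c)] If $0<\tau\leq\frac12$ and $R\geq0$, then
$h_R(\tau)=c(\tau)\,e^{(1/2+\tau)R}+\oh_\tau(e^{R/2})$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem-maj}
For $R\geq0$ and $0\leq\sigma\leq\frac12$ put
\[
b_{R,\sigma}(r)=e^{R/2}\bigl(r^{1/2}+(R+e^{\sigma R})\,r^2\bigr).
\]
For all $S\leq R+2$ and all $\tau\in\Sigma$ with $\re\tau\leq\sigma$,
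\[
|h_S(\tau)|\ll_\sigma\int_0^1m_r(\tau)^2\,b_{R,\sigma}(r)\,dr .
\]
\end{lem}

\subsection{Spectral decomposition}\label{sect-spd}
We use the spectral theorem for $L^2(\Gm\backslash\uhp^d)$ in the form
of Parseval's identity. See \cite[Theorems 4.7 and 7.3]{Iw} for $d=1$,
and \cite{Ef} or \cite{La} for $d\geq2$. For bounded measurable
functions $F_1,F_2$ with compact support on $\Gm\backslash\uhp^d$,
\begin{equation}\label{parseval}
\langle F_1,F_2\rangle=\int\langle F_1,\phi\rangle\,
\overline{\langle F_2,\phi\rangle}\,d\phi .
\end{equation}
Here $d\phi$ is a positive measure on a family of $\Gm$-invariant
joint eigenfunctions $\phi$ of the $\Delta_j$, with spectral
parameters $\tau(\phi)\in\Sigma^d$. The family consists of the
$\psi_\ell$, each with mass $1$, and, if $\Gm$ has cusps, of the
unitary Eisenstein series. For the latter, $\re\tau(\phi)=0$.

Each bounded set contains $\tau_\ell$ for only finitely many $\ell$.
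In particular the set
\[
\Lcal=\bigl\{\ell\geq0:\tau_\ell\in(0,\tfrac12]^d\bigr\}
\]
is finite. If $\Delta_j\psi_\ell=0$, then $\psi_\ell$ is independent
of $z_j$, and hence constant by irreducibility. So the sum in
Theorem~\ref{thm-cube} runs over $\Lcal\smallsetminus\{0\}$.

\subsection{Spectral measure}\label{sect-sm}
For vector arguments we write $h_S(\tau)=\prod_jh_{S_j}(\tau_j)$ and
$m_r(\tau)=\prod_jm_{r_j}(\tau_j)$. The mean value property, applied
in each variable, gives $L_S\phi=h_S(\tau(\phi))\,\phi$. By symmetry
of the kernel,
$\langle L_Sf,\phi\rangle=h_S(\tau(\phi))\langle f,\phi\rangle$.

Let $\nu$ be the image of the finite measure
$|\langle f,\phi\rangle|^2\,d\phi$ under $\phi\mapsto\tau(\phi)$. By
\eqref{parseval},
\begin{equation}\label{nu}
\langle L_Sf,f\rangle=\int_{\Sigma^d}h_S\,d\nu,\qquad
\|M_rf\|_2^2=\int_{\Sigma^d}m_r^2\,d\nu .
\end{equation}
By \eqref{unfold}, the restriction of $\nu$ to $(0,\frac12]^d$ is the
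sum of the point masses $m_\dt(\tau_\ell)^2|\psi_\ell(z)|^2$ at the
$\tau_\ell$ with $\ell\in\Lcal$. Lemma~\ref{lem-h}~a) and \eqref{norm}
with $r=1$ therefore give
\begin{equation}\label{psi}
\sum_{\ell\in\Lcal}|\psi_\ell(z)|^2\ll\int m_1^2\,d\nu\ll n(z).
\end{equation}

\begin{prop}\label{prop-spec}
Let $R\in[0,\infty)^d$, $S\leq R+2$ and $\sigma\in\{0,\hat\tau\}^d$.
Then
\[
\int_{\re\tau\leq\sigma}|h_S|\,d\nu\ll n(z)\,e^{|R|/2}
\prod_j\bigl(\dt^{-1/2}+R_j+e^{\sigma_jR_j}\bigr).
\]
\end{prop}

\begin{proof}
Multiply the inequalities of Lemma~\ref{lem-maj} for the $d$
coordinates, and integrate against $\nu$. By Tonelli's theorem,
\eqref{nu} and \eqref{norm},
\begin{align*}
\int_{\re\tau\leq\sigma}|h_S|\,d\nu
&\ll\int_{(0,1]^d}\|M_rf\|_2^2\;\prod_jb_{R_j,\sigma_j}(r_j)\,dr\\
&\ll n(z)\prod_j\int_0^1
\frac{b_{R_j,\sigma_j}(r)}{\max(r,\dt)^2}\,dr .
\end{align*}
Now use $\int_0^1r^{1/2}\max(r,\dt)^{-2}\,dr\leq3\dt^{-1/2}$ and
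$r^2\max(r,\dt)^{-2}\leq1$.
\end{proof}

\section{Proof of the lattice point theorems}\label{sect-pfs}

\subsection{An estimate for all boxes}

\begin{prop}\label{prop-main}
For each $j$ let $I_j$ be an open, closed or half-open interval with
end points $0\leq R_j'<R_j$. Let $0<\dt\leq1$ and
$\Lambda_j=\dt^{-1/2}+R_j$. The number of $\gm\in\Gm$ with
$\rho(\gm z,z)\in\prod_jI_j$ is
\begin{equation}\label{main}
\sum_{\ell\in\Lcal}|\psi_\ell(z)|^2
\prod_j\bigl(h_{R_j}(\tau_{\ell,j})-h_{R_j'}(\tau_{\ell,j})\bigr)
+\oh\bigl(n(z)\,\Err\bigr),
\end{equation}
where
\[
\Err=\dt\,e^{|R|}+e^{|R|/2}\sum_{k=1}^d\Lambda_k
\prod_{j\neq k}\bigl(\Lambda_j+e^{\hat\tau R_j}\bigr).
\]
\end{prop}

\begin{proof}
The quantity $\Err$ increases with each $R_j$. By inclusion and
exclusion over the $2^d$ corners of the box, it suffices to show for
all $R\in[0,\infty)^d$ that
\[
N(z;R)=\sum_{\ell\in\Lcal}|\psi_\ell(z)|^2\,h_R(\tau_\ell)
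+\oh\bigl(n(z)\,\Err\bigr).
\]
By \eqref{sandwich} and \eqref{nu}, it is enough to prove this with
$\int h_S\,d\nu$ on the left, for $S=R\pm2\dt$.

The set $(0,\frac12]^d$ contributes
$\sum_{\ell\in\Lcal}|\psi_\ell(z)|^2\,m_\dt(\tau_\ell)^2\,
h_S(\tau_\ell)$ to the integral. For real $\tau_j$,
Lemma~\ref{lem-h}~a) and~b) give
\[
0\leq h_{R_j}(\tau_j)\ll e^{R_j},\qquad
m_\dt(\tau_j)^2\,h_{S_j}(\tau_j)=h_{R_j}(\tau_j)+\oh(\dt\,e^{R_j}).
\]
In view of \eqref{psi}, this contribution is the required sum plus
$\oh(n(z)\,\dt\,e^{|R|})$.

Every spectral parameter outside $(0,\frac12]^d$ satisfies
$\re\tau_k=0$ for some $k$, and $\re\tau_j\leq\hat\tau$ for all $j$.
For each $k$ we apply Proposition~\ref{prop-spec} with $\sigma_k=0$
and $\sigma_j=\hat\tau$ for $j\neq k$. This gives the second term
of~$\Err$.
\end{proof}

All that remains is to choose $\dt$.

\subsection{The parameters}\label{sect-par}
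We pass to the coordinates of \cite[\S5]{BGM},
\[
U_j=\sinh^2(R_j'/2),\qquad V_j=\sinh^2(R_j/2),
\]
and denote the number in Proposition~\ref{prop-main} by $\cnt(U,V;z)$.
Let $\{1,\ldots,d\}=Q\sqcup E$, with $q=\#Q\geq1$ and $p=\#E\geq0$.
The $V_j$ with $j\in E$ are fixed, and from now on implied constants
may depend on them. For $j\in Q$ we assume $V_j\geq1$. We put
\[
P=\prod_{j\in Q}V_j,\qquad W=\min_{j\in Q}V_j,
\]
and suppose that $P=W^{\hat q}$ for a real number $\hat q\geq q$. The
$U_j\in[0,V_j)$ are arbitrary.

Take $\dt=W^{-2\beta}$ with $0<\beta\leq\frac12$, and put
$\alpha=\max(\beta,\hat\tau)$. For $j\in Q$ we have
$e^{R_j}\asymp V_j$, and hence $\Lambda_j\ll V_j^\beta$ and
$\Lambda_j+e^{\hat\tau R_j}\ll V_j^\alpha$. For $j\in E$ both
quantities are $\oh(W^\beta)$. So, uniformly for $\beta$ bounded away
from~$0$,
\begin{alignat}2
\Err&\ll PW^{-2\beta}+P^{1/2+\alpha}\,W^{p\beta}
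&\qquad&\text{in all cases},\label{err1}\\
\Err&\ll PW^{-2\beta}+P^{1/2+\alpha}\,W^{\beta-\alpha}
&&\text{if }E=\emptyset.\label{err2}
\end{alignat}
In \eqref{err2} we have used $V_k^{\beta-\alpha}\leq W^{\beta-\alpha}$.

Put $\tau^*=\hat q/\bigl(2(\hat q+p+2)\bigr)$. We choose $\beta$ as
follows, and set $\theta=1-2\beta/\hat q$, so that
$PW^{-2\beta}=P^\theta$.
\begin{equation}\label{table}
\renewcommand\arraystretch{2.2}
\begin{array}{|c|l|c|c|}\hline
&\text{range}&\beta&\theta\\ \hline
\text{(i)}&\hat\tau\leq\tau^*&\tau^*
&\dfrac{\hat q+p+1}{\hat q+p+2}\\
\text{(ii)}&\tau^*\leq\hat\tau<\frac12,\ E\neq\emptyset
&\dfrac{\hat q\,(1-2\hat\tau)}{2(p+2)}
&\dfrac{1+2\hat\tau+p}{2+p}\\
\text{(iii)}&\tau^*\leq\hat\tau\leq\frac12,\ E=\emptyset
&\dfrac{\hat q-2(\hat q-1)\hat\tau}6
&\dfrac{2(1+\hat\tau)}3-\dfrac{2\hat\tau}{3\hat q}\\[1ex] \hline
\end{array}
\end{equation}
In case (i) we have $\alpha=\beta$. In cases (ii) and (iii) the
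condition $\hat\tau\geq\tau^*$ is equivalent to $\beta\leq\hat\tau$,
so $\alpha=\hat\tau$. In each case $\beta\leq\frac12$, and $\beta$ has
a positive lower bound depending only on~$\Gm$.

In cases (i) and (ii) we have $\hat q(\frac12-\alpha)=(p+2)\beta$,
which makes the two terms in \eqref{err1} equal. In case (iii) we have
$\hat q(\frac12-\alpha)+\alpha=3\beta$, which makes the two terms in
\eqref{err2} equal. Thus $\Err\ll P^\theta$ in all three cases.

\subsection{The asymptotic estimate}
Since $h_{R_j}(\frac12)=4\pi V_j$ and $h_{R'_j}(\frac12)=4\pi U_j$,
the term $\ell=0$ in \eqref{main} is
$(4\pi)^d\prod_j(V_j-U_j)/\vol(\Gm\backslash\uhp^d)$.

Consider one of the finitely many other terms. Its factors with
$j\in E$ are $\oh(1)$. For $R\geq0$ and $0<s\leq1$ we have
\begin{equation}\label{exp-sinh}
e^{sR}=\bigl(4\sinh^2(R/2)\bigr)^s+\oh(1),
\end{equation}
because $0\leq e^R-4\sinh^2(R/2)\leq2$. By Lemma~\ref{lem-h}~c), a
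factor with $j\in Q$ and $\tau=\tau_{\ell,j}$ therefore equals
\begin{equation}\label{factor}
c(\tau)\bigl((4V_j)^{1/2+\tau}-(4U_j)^{1/2+\tau}\bigr)
+\oh\bigl(V_j^{1/2}\bigr),
\end{equation}
which is $\oh(V_j^{1/2+\hat\tau})$. So, by \eqref{psi}, the whole term
is $\oh(n(z)P^{1/2+\hat\tau})$. In cases (i) and (ii) this is absorbed
by the second term of \eqref{err1}. In case (iii), omitting the
$\oh$-terms in \eqref{factor} costs
$\oh(n(z)P^{1/2+\hat\tau}W^{-\hat\tau})$, which is absorbed by the
second term of \eqref{err2}. We have proved:

\begin{thm}\label{thm-gen}
Let the parameters be as in \S\ref{sect-par}, with $\theta$ given by
\eqref{table}. In cases \textup{(i)} and \textup{(ii)},
\[
\cnt(U,V;z)=\frac{(4\pi)^d}{\vol(\Gm\backslash\uhp^d)}
\prod_{j=1}^d(V_j-U_j)
+\oh\Bigl(n(z)\prod_{j\in Q}V_j^\theta\Bigr).
\]
In case \textup{(iii)} the same formula holds after adding
\[
\sum_{\ell\in\Lcal\smallsetminus\{0\}}|\psi_\ell(z)|^2
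\prod_{j=1}^dc(\tau_{\ell,j})\,2^{1+2\tau_{\ell,j}}
\bigl(V_j^{1/2+\tau_{\ell,j}}-U_j^{1/2+\tau_{\ell,j}}\bigr)
\]
to the right hand side. The implied constant depends only on $\Gm$ and
on the $V_j$ with $j\in E$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm-strip} and \ref{thm-cube}]
Take $I_j=[0,T]$ for $j\in Q$ and $I_j=[A_j,B_j)$ for $j\in E$. Then
$\hat q=q$, $\hat q+p=d$ and $P\asymp e^{qT}$. For $j\in E$ we have
$4(V_j-U_j)=2(\cosh B_j-\cosh A_j)$. By \eqref{exp-sinh} and
\eqref{psi}, replacing $4V_j$ by $e^T$ for all $j\in Q$ changes the
explicit terms by $\oh(n(z)e^{(q-1)T})$. This is admissible, since
$q\theta=q-2\beta\geq q-1$. For $E\neq\emptyset$, cases (i) and (ii)
now give Theorem~\ref{thm-strip}. For $E=\emptyset$, cases (i) and
(iii) give Theorem~\ref{thm-cube}.
\end{proof}

\section{Estimates of Selberg transforms}\label{sect-est}

We return to $\uhp$ and derive the two lemmas of \S\ref{sect-St} from
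the integral \eqref{h-int}.

\begin{proof}[Proof of Lemma \ref{lem-h}]
a) Since $v(r)=h_r(\frac12)$,
\[
m_r(\tau)=\int_0^rg_r(u)\cosh\tau u\,du\biggm/
\int_0^rg_r(u)\cosh\tfrac u2\,du .
\]
If $r|\tau|\leq1$, then $\cosh\tau u\geq\cos1$ on $[0,r]$, and so
$m_r(\tau)\geq\cos1/\cosh\frac12>\frac13$. If $\tau$ is real, then
$1\leq\cosh\tau u\leq\cosh\frac u2$, and so
$1/\cosh\frac r2\leq m_r(\tau)\leq1$.

b) This follows from $g_R-g_{R'}\geq0$ and
$0\leq\cosh\tau u\leq\cosh\frac u2$.

c) For $0\leq s\leq2R$ we have
$g_R(R-s)^2=e^R(1-e^{-s})(1-e^{s-2R})$. Hence
\[
h_R(\tau)=2e^{(1/2+\tau)R}\int_0^{2R}
(1-e^{-s})^{1/2}(1-e^{s-2R})^{1/2}e^{-\tau s}\,ds .
\]
Compare the last integral with the beta integral
$\int_0^\infty(1-e^{-s})^{1/2}e^{-\tau s}\,ds=\frac12c(\tau)$. They
differ by at most
\[
\int_0^\infty\min(1,e^{s-2R})\,e^{-\tau s}\,ds
\leq\Bigl(\frac1{1-\tau}+\frac1\tau\Bigr)e^{-2\tau R}.\qedhere
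\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-maj}]
We may assume $S>0$. By Lemma~\ref{lem-h}~a), we have
$m_r(\tau)^2\geq\frac19$ whenever $r|\tau|\leq1$. Thus
\[
\int_0^1m_r(\tau)^2\,b_{R,\sigma}(r)\,dr\gg
\begin{cases}
e^{R/2}(R+e^{\sigma R})&\text{if }|\tau|\leq1,\\
e^{R/2}\,t^{-3/2}&\text{if }\tau=it,\ t>1.
\end{cases}
\]
We show that $|h_S(\tau)|$ is bounded by the same quantities. In the
first case, $g_S\leq e^{S/2}$ gives
\[
|h_S(\tau)|\leq4e^{S/2}\int_0^Se^{\sigma u}\,du
\ll_\sigma e^{R/2}(R+e^{\sigma R}).
\]

In the second case, let $\eta(u)=-g_S'(u)=\sinh u/g_S(u)$ for
$0\leq u<S$, and $\eta(u)=0$ for $u<0$. This function is non-negative,
non-decreasing and integrable on $(-\infty,S)$. Integration by parts
gives
\[
h_S(it)=\frac{4J}t,\qquad J=\int_{-\infty}^S\eta(u)\sin tu\,du .
\]
A shift by $a=\pi/t$ changes the sign of $\sin tu$, so
\[
2J=\int_{-\infty}^S\bigl(\eta(u)-\eta(u-a)\bigr)\sin tu\,du
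+\int_{S-a}^S\eta(u)\sin tu\,du .
\]
In both integrals the factor in front of the sine is non-negative and
has integral $\int_{S-a}^S\eta(u)\,du$. Therefore
\[
|J|\leq\int_{S-a}^S\eta(u)\,du=g_S\bigl(\max(0,S-a)\bigr)
\leq(2a\sinh S)^{1/2},
\]
and $|h_S(it)|\leq4\sqrt\pi\,e^{S/2}\,t^{-3/2}\ll e^{R/2}\,t^{-3/2}$.
\end{proof}

\end{document}
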